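\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\mathcal{O}_K}
\newcommand{\cop}{\mathcal{O}_{\mathfrak p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\U}[1]{U_{\mathcal{O}_K}(#1)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}
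\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The minimal rank of $n$-universal lattices]{The minimal rank of $n$-universal lattices over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every totally real number field, we give an asymptotic formula with four explicit terms and an error $O(\log n\log\log n)$ for the logarithm of the minimal rank of an $n$-universal lattice. We then identify the error. For almost all $n$, the minimal rank equals, up to a power of $n$, the mass of the unimodular lattices of rank $n+3$ divided by the least determinant of a ternary lattice that no quinary lattice of small determinant represents. Any zero-free half-plane for the Hecke $L$-functions of the field implies that the error is negative and of exact order $\log n\log\log n$.
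\end{abstract}

\maketitle

\section{Introduction}

A positive definite lattice is \emph{$n$-universal} if it represents all positive definite lattices of rank $n$. The subject begins with Mordell \cite{Mordell} and Ko \cite{Ko}, who extended the four squares theorem by showing that the sum of $n+3$ squares is $n$-universal over $\Z$ for $n\le5$. The least possible ranks for $6\le n\le10$ were found by Oh \cite{Oh}.

Let $K$ be a totally real field of degree $d$ and discriminant $\Delta_K$, and let $\U n$ be the least rank of an $n$-universal $\co$-lattice. Park, Visser, Yatsyna and Yoon \cite[Theorem~1.1]{PVYY} proved that
\begin{equation}\label{eq:old}
\log\U n=\frac d4n^2\log n+\frac{2\log\Delta_K-2d\log(2\pi)-3d}{8}\,n^2+O(n\log n),
\end{equation}
provided that $K$ is not one of $559$ real quadratic fields. Their lower bound counts unimodular lattices of rank $n$, and their upper bound counts those of rank $n+3$, so the error term is inherent in the method. They ask whether the exceptional fields can be treated, and whether there is an asymptotic formula for $\U n$ itself.

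Our first theorem removes the exceptions and continues the expansion. Let $\vartheta_K\in[\frac12,1]$ be the supremum of the real parts of the zeros of the $L$-functions of the ray class characters of $K$.

\begin{theorem}\label{thm:main}
For every totally real number field $K$ we have
\begin{align*}
\log\U n&=\frac d4n^2\log n+\frac{2\log\Delta_K-2d\log(2\pi)-3d}{8}\,n^2+\frac{5d}4n\log n\\
&\quad+\frac{5\log\Delta_K-5d\log(2\pi e)+2d\log2}{4}\,n-E_K(n),
\end{align*}
where, as $n\to\infty$,
\[
\frac{2d(1-\vartheta_K)}{\log2}+o(1)\le\frac{E_K(n)}{\log n\log\log n}\le\frac{2d}{\log2}+o(1).
\]
\end{theorem}

In particular $E_K(n)=O(\log n\log\log n)$ with no hypothesis. Recent preprints announce that $\vartheta_\Q\le7/8$ \cite{OpenAI}, that $\vartheta_K<1$ for all $K$ \cite{Liu}, and indeed that $\vartheta_K=1/2$ (see \cite{Alpoge} for $\Q$ and \cite[Corollary~21.9]{ERH} in general). None of our proofs uses them. Granting $\vartheta_K<1$, the error $E_K(n)$ has exact order $\log n\log\log n$. Granting $\vartheta_K=1/2$, it is determined within a factor of $2+o(1)$.

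We deduce Theorem~\ref{thm:main} from a more precise result. Put
\[
m_r:=\Delta_K^{r(r-1)/4}\prod_{i=1}^r\big(\pi^{-i/2}\Gamma(i/2)\big)^d .
\]
Up to a bounded factor, this is the total mass of the unimodular $\co$-lattices of rank $r$. By the \emph{determinant} of a lattice we mean the norm of its volume ideal. Let $\cD_K(x)$ be the least determinant of a ternary $\co$-lattice which is not represented by any $\co$-lattice of rank $5$ and determinant at most $x$.

\begin{theorem}\label{thm:sharp}
For every totally real number field $K$ there are constants $c_1,c_2,c_3>0$ such that
\begin{equation}\label{eq:sharp}
n^{-c_3}\frac{m_{n+3}}{\cD_K(c_2n^d)}\le\U n\le n^{c_3}\frac{m_{n+3}}{\cD_K(c_1n^d)}
\end{equation}
for all large $n$. For all $n$ outside a set of logarithmic density zero,
\[
\log\U n=\log m_{n+3}-\log\cD_K(n^d)+O(\log n).
\]
\end{theorem}

The size of $\cD_K(x)$ is a question about quadratic residue symbols, and we prove the following bounds.

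\begin{theorem}\label{thm:D}
As $x\to\infty$,
\[
\frac{2(1-\vartheta_K)}{\log2}+o(1)\le\frac{\log\cD_K(x)}{\log x\log\log x}\le\frac{2}{\log2}+o(1).
\]
\end{theorem}

Strong input on characters is unavoidable in the lower bounds. Already the statement $E_\Q(n)/\log n\to\infty$ implies Vinogradov's conjecture on the least quadratic nonresidue; see the end of Section~\ref{sec:upper}.

The proof of Theorem~\ref{thm:sharp} runs as follows.
\begin{itemize}
\item By the mass formula, few lattices have a sublattice of unusually small determinant. This first moment argument is modelled on the theorem of Conway and Thompson \cite[Chapter~II, \S9]{MH}. We also show that few classes admit a partial isometry far from $\pm1$. For automorphisms of unimodular $\Z$-lattices, sharper results are due to Bannai \cite{Bannai} and to Wang and Yi \cite{WY}.
\item For the lower bound we use lattices of rank $n$ and determinant $D$ which local conditions keep out of all lattices of rank $n+2$ and small determinant. The local obstruction is that of \cite[Lemmas~3.3 and~3.4]{PVYY}. Inside any $n$-universal lattice, they fall into at least $m_{n+3}/(Dn^{O(1)})$ mutually orthogonal clusters.
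\item For the upper bound, lattices of determinant below $\cD_K(c_1n^d)$ are handled in rank $n+2$ at negligible cost. After a reduction step, each of the others lies either in an atypical unimodular lattice of rank $n+3$ or in many typical ones. A small random sample of the typical ones then suffices.
\end{itemize}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:local} contains the local theory and the proof of Theorem~\ref{thm:D}. The counting results are in Sections~\ref{sec:mass} and~\ref{sec:rigid}. We bound $\U n$ from below in Section~\ref{sec:lower} and from above in Section~\ref{sec:upper}, where Theorems~\ref{thm:main} and~\ref{thm:sharp} are deduced. Section~\ref{sec:further} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{OMeara}. The field $K$ is fixed, all constants may depend on it, and $n$ and $N$ are large. Quadratic spaces over $K$ are totally positive definite, with bilinear form $B$ and $Q(v)=B(v,v)$. A \emph{fractional lattice} is a finitely generated $\co$-submodule $L$ of such a space, not necessarily free. It is a \emph{lattice} if $B(L,L)\subseteq\co$, as in \cite{PVYY}. We write $L^\#$ for the dual, $\fv L$ for the volume, and $D(L)=\Nm(\fv L)$ for the determinant, with $D(0)=1$. For a lattice, $D(L)=[L^\#:L]$. We write $\alpha\preceq\beta$ if the inequality holds at every real place.

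If $G\subseteq L$ is primitive, we identify $L/G$ with the orthogonal projection of $L$ to $G^\perp$. Its dual is $L^\#\cap G^\perp$, and $\fv L=\fv G\cdot\fv(L/G)$. Thus
\begin{equation}\label{eq:dual}
D(L^\#\cap G^\perp)=D(G)/D(L).
\end{equation}
If $g$ is an isometric embedding of $L$ into a space containing $L$, then $\phi=g\pm1$ satisfies $Q(\phi v)\preceq4Q(v)$, so
\begin{equation}\label{eq:image}
D(\phi L)\le4^{d\rank\phi}D(L/\ker\phi).
\end{equation}
For two lattices in the same space we have the standard inequality (see \cite{Grayson})
\begin{equation}\label{eq:submod}
D(L_1+L_2)\,D(L_1\cap L_2)\le D(L_1)\,D(L_2).
\end{equation}
If $L$ has rank $r$, then $(L,\Tr Q)$ is a Euclidean lattice of rank $dr$ and determinant $\Delta_K^rD(L)$. By Minkowski's theorem, some nonzero $v\in L$ satisfies
\begin{equation}\label{eq:mink}
d\,(\Nm Q(v))^{1/d}\le\Tr Q(v)\le dr\,\Delta_K^{1/d}D(L)^{1/(dr)}.
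\end{equation}

We use three more facts without comment. A finite subgroup of $\GL_r(\Q)$ has order $\exp(O(r\log2r))$. Only $O(1)$ square classes of $K$ have prescribed parities of their orders at all primes. An ideal $\fa$ of norm at most $z$, with $z\ge3$, has $\exp(O(\log z/\log\log z))$ divisors, so the number $\omega(\fa)$ of its prime divisors is $O(\log z/\log\log z)$.

Finally, put $X:=\Delta_K(n/2\pi e)^d$. Stirling's formula gives
\begin{gather}
\log m_n=\frac{n(n-1)}4\log\Delta_K+\frac{dn^2}4\log\frac{n}{2\pi e^{3/2}}+\frac{dn}4\log\frac{8\pi e}{n}+O(\log n),\label{eq:stirling}\\
m_{n+i+1}/m_{n+i}=X^{n/2}n^{O(1)}\qquad(i=0,1,2).\label{eq:ratio}
\end{gather}

\section{Maximal lattices and local obstructions}\label{sec:local}

A lattice is \emph{maximal} if it lies in no larger lattice of the same rank. For a space $V$, let $\disc V$ be its discriminant and $h_\fp(V)$ its Hasse symbol. Let $\fa(V)$ be the product of the primes at which $\disc V$ has odd order. Let $\fq(V)$ be the product of the nondyadic primes $\fp\nmid\fa(V)$ with $h_\fp(V)=-1$. Put $\fv(V)=\fa(V)\fq(V)^2$ and $D(V)=\Nm\fv(V)$. The next lemma is a form of \cite[Lemma~3.2]{PVYY}.

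\begin{lemma}\label{lem:max}
A maximal lattice $L$ on $V$ has volume $\fv(V)$. For $\fp\mid\fq(V)$, the $\fp$-part of $L^\#/L$ is an anisotropic plane over $\co/\fp$.
\end{lemma}

\begin{proof}
Maximality means that $Q(z)\ne0$ in $K/\co$ for all nonzero $z\in L^\#/L$. Let $\varpi$ be a uniformiser at $\fp$. If $z$ had annihilator $\fp^k$ with $k\ge2$, then $\varpi^{k-1}z$ would violate this. So the $\fp$-part is an anisotropic bilinear space over $\co/\fp$, and has dimension at most $2$. For dyadic $\fp$ the form $Q$ is the square of a linear form, so the dimension is at most $1$. The dimension is odd exactly when $\fp\mid\fa(V)$. For nondyadic $\fp$, dimension $0$ gives $h_\fp=1$. Dimension $2$ gives $L_\fp\cong L_0\perp\langle\varpi,-\varpi\epsilon\rangle$ with $L_0$ unimodular and $\epsilon$ a nonsquare unit, and then $h_\fp=-1$.
\end{proof}

We recall from \cite[63:23 and 72:1]{OMeara} that a space with given totally positive discriminant and given Hasse symbols exists in each dimension at least $3$, subject only to Hilbert reciprocity. For a binary space $P$ there is one more condition: $P_\fp$ must be hyperbolic wherever $-\disc P$ is a square.

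\begin{lemma}\label{lem:obstruction}
Suppose that $\fp\mid\fq(V)$, $\dim P\le2$ and $\fp\nmid\fv(V\perp P)$. Then $\dim P=2$, and $-\disc P$ is a nonsquare of even order at $\fp$.
\end{lemma}

\begin{proof}
Both $\disc V$ and $\disc P$ have even order at $\fp$, so $1=h_\fp(V\perp P)=-h_\fp(P)$. Thus $\fp\mid\fq(P)$, and Lemma~\ref{lem:max} applies to $P$.
\end{proof}

Call $V$ \emph{$x$-obstructed} if $D(V\perp P)>x$ for every binary space $P$. Every lattice in a space lies in a maximal lattice on that space. Hence a lattice on $V$ is represented by some lattice of rank $\dim V+2$ and determinant at most $x$ if and only if $V$ is not $x$-obstructed. Adding $\langle1\rangle$ to a space does not change $\fv$, and every space of dimension at least $4$ represents $1$. Therefore, for every $r\ge3$,
\begin{equation}\label{eq:Dmin}
\cD_K(x)=\min\{D(V):\dim V=r,\ V\text{ is $x$-obstructed}\}.
\end{equation}

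\subsection{Proof of Theorem~\ref{thm:D}}
The character sum arguments follow those of Schinzel and of Pomerance and Shparlinski for pseudosquares; see \cite{PS}. We need the following form of an estimate of Graham and Ringrose \cite[Corollary~12.14]{IK}. Let $\chi$ be a primitive Dirichlet character to a squarefree modulus $f>1$ whose prime factors are at most $y^{1/9}$, and let $r$ be an integer with $y^r\ge f^3$. Then
\begin{equation}\label{eq:GR}
\Big|\sum_{1\le\alpha\le y}\chi(\alpha)\Big|\le4y\,\tau(f)^{r/2^r}f^{-1/(r2^r)},
\end{equation}
where $\tau$ is the divisor function.

\emph{Upper bound.} Fix $\eps>0$ and an integer $r\ge1$, and let $k\sim(1+\eps)\log x/\log2$ be even. Let $p_1,\dots,p_k$ be the first $k$ odd rational primes that are norms of prime ideals, say $p_i=\Nm\fp_i$, and let $q$ be their product. The prime ideal theorem gives $p_k\ll k\log k$ and $\log q\sim k\log k$. Put $y=q^{3/r}$. By \eqref{eq:GR}, the number of positive integers $\alpha\le y$ with given signs $(\frac{\alpha}{p_i})=\epsilon_i$ is at most
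\[
2^{-k}\sum_{\alpha\le y}\prod_{i}\Big(1+\epsilon_i\Big(\frac{\alpha}{p_i}\Big)\Big)\le2^{2-k}y\prod_i\big(1+2p_i^{-1/(r2^r)}\big)=2^{-k+o(k)}y.
\]
There are $2^{-o(k)}y$ primes up to $y$ not dividing $q$. So at least $2^{k-o(k)}=x^{1+\eps-o(1)}$ sign patterns occur.

For $\alpha\le y$ prime to $q$, let $V_\alpha$ be the ternary space of discriminant $\alpha$ with Hasse symbol $-1$ exactly at $\fp_1,\dots,\fp_k$. Then $D(V_\alpha)\le y^dq^2$. Suppose that $D(V_\alpha\perp P)\le x$ with $P$ binary. There are $O(x)$ possibilities for the pair $\fb=\fv(V_\alpha\perp P)$, $\beta=\disc(V_\alpha\perp P)$. By Lemma~\ref{lem:obstruction}, $-\alpha\beta$ is a nonsquare of even order at each $\fp_i\nmid\fb$, and this determines $(\frac\alpha{p_i})$. Since $2^{\omega(\fb)}=x^{o(1)}$, only $x^{1+o(1)}$ sign patterns arise in this way. So some $V_\alpha$ is $x$-obstructed, and $\log\cD_K(x)\le(2+3d/r)\log q$. Now take $\eps$ small and $r$ large.

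\emph{Lower bound.} We may assume $\vartheta:=\vartheta_K<1$. Let $V$ attain \eqref{eq:Dmin}, and put $\fa=\fa(V)$, $\fq=\fq(V)$ and $k=\omega(\fq)$. By the upper bound, $\log D(V)\le(\log x)^2$. Suppose that $2^k\le x^{1-\vartheta}(\log x)^{-5}$.

Consider the ideals $\ell\co$ prime to $\fq$, where $\ell$ is totally positive and $-\ell\disc V$ is a nonsquare at every $\fp\mid\fq$. They form a coset of a subgroup of index $O(2^k)$ in the narrow ray class group modulo $\fq$. For a character $\chi$ of that group, the explicit formula \cite[Chapter~5]{IK} gives
\[
\sum_{\Nm\fp\le x}\chi(\fp)\log\Nm\fp=\delta_\chi x+O\big(x^\vartheta\log^2(x\Nm\fq)\big),
\]
with $\delta_\chi=1$ for trivial $\chi$ and $\delta_\chi=0$ otherwise. So the sum of $\log\Nm\fp$ over the primes of norm at most $x$ in our coset exceeds $x^\vartheta$. One of these primes, say $\ell\co$, therefore does not divide $2\fa\fq$.

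We choose a binary space $P$ of discriminant $\ell\disc V$. At $\ell$ and at the nondyadic $\fp\mid\fa\fq$, the element $-\disc P$ is a nonsquare, so the Hasse symbol may be chosen freely. At the latter primes we arrange that $h_\fp(V\perp P)=1$. At the remaining primes other than $\ell$ we take $P_\fp=\langle1,\ell\disc V\rangle$, and we use $\ell$ to satisfy reciprocity. Then $\fv(V\perp P)=\ell\co$, although $V$ is $x$-obstructed.

Hence $k\ge(1-\vartheta-o(1))\log x/\log2$. As $\log D(V)\ge2\log\Nm\fq\ge(2-o(1))k\log k$, the theorem follows. \qed

\begin{lemma}\label{lem:enlarge}
For large $x$ there is an $x$-obstructed space $V$ of dimension $n$ such that $D(V)\le16x^8\cD_K(x)$, and $D(V\perp P)\ge x^4$ whenever $\dim P\le1$.
\end{lemma}

\begin{proof}
Let $V_0$ attain \eqref{eq:Dmin} in dimension $n$. By Theorem~\ref{thm:D} there are two primes $\fp_1,\fp_2\nmid2\fv(V_0)$ with norms in $[x^2,2x^2]$. Obtain $V$ from $V_0$ by changing the Hasse symbols at these primes. Then $\fv(V)=\fp_1^2\fp_2^2\fv(V_0)$, and Lemma~\ref{lem:obstruction} gives the last claim. If $P$ is binary and $D(V\perp P)\le x$, the same lemma allows us to change the Hasse symbols of $P$ at $\fp_1,\fp_2$. The resulting space $P_0$ has $V_0\perp P_0\cong V\perp P$, which is impossible.
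\end{proof}

\section{Bounds for Siegel masses}\label{sec:mass}

The \emph{mass} of a set of isometry classes is the sum of $1/\#\Aut(L)$ over the set. Let $S$ be a fractional lattice of rank $s\ge3$. Give $\Sym_s(K_\fp)$ the Haar measure in which $\Sym_s(\cop)$ has measure $1$, and let $\mu_\fp(S)$ be the measure of the set of Gram matrices of $S_\fp$. Siegel's mass formula (\cite{Siegel}; see also \cite{GY}) can be written as
\[
\mass(\operatorname{gen}S)=2^dm_s\,D(S)^{(s+1)/2}\prod_\fp\frac{2\mu_\fp(S)}{\prod_{i=1}^s(1-\Nm\fp^{-i})}.
\]
Indeed, for integral $S$ the factor at $\fp$ is the reciprocal of the usual local density, by the orbit--stabiliser relation for $\GL_s(\co/\fp^\nu)$ with $\nu$ large. Both sides are unchanged by scaling the form. If $\fp\nmid2$ and $S_\fp$ is unimodular, the factor is $\exp(O(\Nm\fp^{-2}))$. So if the finite set $\Sigma$ contains all other primes, then uniformly in $s$
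\begin{equation}\label{eq:mass}
\mass(\operatorname{gen}S)=e^{O(\#\Sigma)}m_s\,D(S)^{(s+1)/2}\prod_{\fp\in\Sigma}\mu_\fp(S).
\end{equation}

\subsection{Maximal lattices}

\begin{lemma}\label{lem:massmax}
The maximal lattices on a space $V$ of dimension $s\ge3$ have total mass
\[
e^{O(\omega(2\fv(V)))}\,m_s\,D(V)^{(s-1)/2}/\Nm\fq(V).
\]
If $s=3$, the same estimate holds for each genus of them.
\end{lemma}

\begin{proof}
Let $\fp$ be nondyadic, dividing $\fv(V)$ to the power $a\in\{1,2\}$. The maximal lattice on $V_\fp$ is unique up to isometry. Its Gram matrices are those of corank $a$ modulo $\fp$ which have a unimodular and a $\fp$-modular Jordan component of prescribed discriminants. The corank condition has measure $\asymp\Nm\fp^{-a(a+1)/2}$, and the other conditions hold on a proportion $\asymp1$ of that set.

Let $\fp$ be dyadic. We claim that a random element of $\Sym_s(\cop)$ is a Gram matrix of a maximal lattice on $V_\fp$ with probability $\gg1$. Its upper left block $A$ of size $s-3$ is unimodular with probability $\gg1$. Given such an $A$, the Schur complement is uniformly distributed in $\Sym_3(\cop)$. There is a ternary space $Y$ with $A\perp Y\cong V_\fp$. It suffices that the Schur complement define a maximal lattice on $Y$, since the determinant then has order at most $1$. This is a nonempty open condition, and there are finitely many $Y$, which proves the claim.

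Now sum \eqref{eq:mass} over the genera. For $s=3$, only finitely many maximal lattices occur at each dyadic prime, so each has $\mu_\fp\asymp1$.
\end{proof}

\subsection{Lattices with a given sublattice}

Let $r^*(G,\Lambda)$ count the primitive representations of $G$ by $\Lambda$. We use gluing, as in \cite{Nikulin}. A lattice $\Lambda$ containing $G$ primitively is the same thing as a fractional lattice $S=\Lambda/G$ with a homomorphism $\phi:S\to G^\#/G$ such that
\begin{equation}\label{eq:glue}
B(u,v)+B(\phi u,\phi v)=0\quad\text{in }K/\co\qquad(u,v\in S).
\end{equation}
One recovers $\Lambda$ as $\{u+w:u\in S,\ w\in\phi(u)\}$. The number $f(S)$ of such $\phi$ is a product of local numbers $f_\fp(S)$, so it depends only on the genus of $S$. Counting with automorphisms gives
\begin{equation}\label{eq:groupoid}
\sum_\Lambda\frac{r^*(G,\Lambda)}{\#\Aut(\Lambda)}=\sum_S\frac{f(S)}{\#\Aut(S)}.
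\end{equation}
Here $\Lambda$ runs over the classes of rank $\rank G+s$ and a given volume $\fb$, and $S$ over those of rank $s$ and volume $\fb(\fv G)^{-1}$.

\begin{lemma}\label{lem:ext}
For every lattice $G$, every $s\ge1$ and every $z\ge1$,
\[
\sum_{\substack{\rank\Lambda=\rank G+s\\ D(\Lambda)\le z}}\frac{r^*(G,\Lambda)}{\#\Aut(\Lambda)}\le(2zD(G))^{O(1)}\,m_s\,(zD(G))^{s/2}.
\]
In particular, the lattices of rank $s$ and determinant at most $z$ have mass at most $(2z)^{O(1)}m_sz^{s/2}$.
\end{lemma}

\begin{proof}
Let $s\ge3$. There are $O(z)$ choices of $\fb$ and of $\disc(KS)$; fix them. The genus of an $S$ with $f(S)\ne0$ is then determined by its localisations at the set $\Sigma$ of primes dividing $2\fb\,\fv G$. For each homomorphism $\cop^s\to G_\fp^\#/G_\fp$, the Gram matrices satisfying \eqref{eq:glue} form one coset of $\Sym_s(\cop)$. Hence the sum of $f_\fp\mu_\fp$ over all local classes is at most $[G_\fp^\#:G_\fp]^s$. By \eqref{eq:mass}, the contribution to \eqref{eq:groupoid} is at most $e^{O(\#\Sigma)}m_s(z/D(G))^{(s+1)/2}D(G)^s$, which suffices.

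Let $s\le2$. Scaling $S$ by the integer $D(G)$ and adding $I_{3-s}$ gives a ternary lattice of determinant at most $(zD(G))^{2d}$. It determines $S$, by \cite[105:1]{OMeara}. The case $G=0$, $s=3$ shows that there are $(2zD(G))^{O(1)}$ such classes, and $f(S)\le D(G)^2$.
\end{proof}

Let $\eta>0$ be a small constant, to be fixed in the next lemma. If $\Lambda$ has rank $N$, call a sublattice $G$ of rank $r$ \emph{dense} if $0<r<N$ and
\[
D(G)<(\eta N^d)^{r(N-r)/N}D(\Lambda)^{r/N}.
\]
Call $\Lambda$ \emph{sparse} if it has no dense sublattice.

\begin{lemma}\label{lem:dense}
Let $1\le z\le e^{\sqrt N}$. The lattices of rank $N$ and determinant at most $z$ that have a dense sublattice of rank $r$ have mass at most $10^{-r(N-r)}m_Nz^{N/2}$.
\end{lemma}

\begin{proof}
Put $s=N-r$ and $y=(\eta N^d)^{rs/N}z^{r/N}$. We may take the dense sublattice $G$ to be primitive, and then $r^*(G,\Lambda)\ge\#\Aut(G)$. Divide the bound of Lemma~\ref{lem:ext} by $\#\Aut(G)$ and sum over $D(G)\le y$, using the lemma again. The mass in question is at most
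\[
(2yz)^{O(1)}m_rm_s\,y^{N/2}z^{s/2}\le2^{rs}m_rm_s(\eta N^d)^{rs/2}z^{N/2},
\]
since $\log(2yz)=o(rs)$. It remains to see that $m_rm_s\le(C/N^d)^{rs/2}m_N$ for a constant $C$. By symmetry we may assume $s\ge N/2$. The bound then follows from the definition of $m_N$, because $\Gamma(\frac{s+i}2)/\Gamma(\frac i2)\ge\Gamma(\frac{s+1}2)/\Gamma(\frac12)\ge(N/20)^{s/2}$ for $1\le i\le r$.
\end{proof}

\section{Bounds on the number of non-rigid lattices}\label{sec:rigid}

Call a lattice $\Lambda$ of rank $N$ \emph{rigid} if the following holds. For every sublattice $J$ with $\rank J\ge N-3$ and $D(J)\le\exp(N^{1/3})$, and every representation $g:J\to\Lambda$, one of the maps $g\pm1$ has rank less than $\sqrt N$.

\begin{prop}\label{prop:rigid}
Among the classes of lattices of rank $N$ and determinant at most $N^{d+1}$, at most $e^{-N}m_N$ are not rigid. The rigid ones have at most $e^N$ automorphisms.
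\end{prop}

\begin{proof}
Let $\Lambda$ be rigid, and let $H$ consist of the automorphisms $g$ with $\rank(g-1)<\sqrt N$. If $g,g'\in H$, then $\rank(gg'-1)<2\sqrt N$. So $\rank(gg'+1)\ge\sqrt N$, and $gg'\in H$ by rigidity. Thus $H$ is a subgroup, and $\Aut(\Lambda)=\pm H$. At a real place, every element of $H$ has trace greater than $N-2\sqrt N$. Averaging, the fixed space of $H$ has codimension less than $2\sqrt N$. Hence $\#H\le\exp(O(\sqrt N\log N))$, which proves the second claim.

Every lattice of rank $N$ has $e^{O(N\log N)}$ automorphisms. For the first claim it is therefore enough to bound the mass of the non-rigid classes by $O(e^{-N^{3/2}}m_N)$. By Lemma~\ref{lem:dense}, we may discard the lattices having a dense sublattice of rank in $[\sqrt N,N/2]$. Let $\Lambda$ be one of the others, and let $J$ and $g$ violate rigidity. If $g+1$ or $g-1$ had rank in $[\sqrt N,N/2]$, its image would be dense by \eqref{eq:image}. So both ranks exceed $N/2$.

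\emph{Step 1: short vectors.} Let $c>0$ be a small constant. By Hadamard's inequality, $\lceil\sqrt N\rceil$ independent vectors with $\Tr Q\le cN$ would span a dense sublattice. So all but $O(\sqrt N)$ of the successive minima of the form $\Tr Q$ on $J$ exceed $cN$, and all are at least $1$. By Minkowski's second theorem their geometric mean is $O(N)$. Hence, for a large constant $C$, the vectors of $J$ with $\Tr Q\le CN$ span a $K$-space $W$ of dimension at least $0.95N$. Fix a basis of $W$ consisting of such vectors.

\emph{Step 2: two isometric sublattices.} Let $k=\lfloor N/10\rfloor$. We find $v_1,\dots,v_k\in J$ with $\Tr Q(v_i)\le4CN$ such that the $2k$ vectors $v_i,gv_i$ are independent. Suppose that fewer have been chosen, and let $F$ be the span of these vectors and their images. If no basis vector of $W$, and no sum of two, can be added, then the quadratic map $v\mapsto v\wedge gv\in\bigwedge^2(K\Lambda/F)$ vanishes on $W$. Let $W'$ be a complement of $W\cap F$ in $W$. Modulo $F$, the map $g$ sends each vector of $W'$ to a multiple of itself, so $(g-\lambda)W'\subseteq F$ for a single scalar $\lambda$. Then
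\[
\dim\ker(g-\lambda)\ge\dim W-2\dim F\ge0.55N.
\]
As $g$ preserves $Q$, we have $\lambda=\pm1$, a contradiction.

So $\Lambda$ contains a free lattice $G$ with a Gram matrix $\left(\begin{smallmatrix}A&A'\\ {}^tA'&A\end{smallmatrix}\right)$, where the blocks have size $k$ and the diagonal entries have trace $O(N)$. In particular $D(G)\le(O(N))^{2dk}$.

\emph{Step 3: the number of Gram matrices.} Such a matrix has $l=k^2+k(k+1)/2$ free entries. At each real place it is positive definite with trace $O(N^2)$. Split it there as $M_1+M_2$, according to the eigenvalues above and below $N\log N$. The Euclidean norm of $M_2$ is $O(\sqrt{N^3\log N})$. Also $M_1=Y\,{}^tY$, where $Y$ has $O(N/\log N)$ columns and Euclidean norm $O(N)$. Rounding the entries of $Y$ to multiples of $N^{-2}$ changes $M_1$ by $O(1)$ and leaves $e^{O(N^2)}$ possibilities. Thus the free entries give a point of $\co^l\subset\R^{dl}$ in one of $e^{O(N^2)}$ balls of radius $O(\sqrt{lN\log N})$. By comparing volumes, each ball contains $(O(N\log N))^{dl/2}$ such points. So there are at most $N^{3dk^2/4+o(N^2)}$ choices of $G$.

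\emph{Step 4: the mass.} Put $s=N-2k$, and apply Lemma~\ref{lem:ext} to the primitive closure $G'$ of $G$. We have $D(G')=D(G)[G':G]^{-2}$, and the sum of $[G':G]^{-s}$ over all fractional overlattices of $G$ is $\prod_{i=0}^{2k-1}\zeta_K(s-i)=e^{O(N)}$. By \eqref{eq:stirling}, the remaining mass is at most
\[
N^{3dk^2/4+o(N^2)}\,m_s\,N^{dks}=m_N\,N^{-dk^2/4+o(N^2)}.\qedhere
\]
\end{proof}

\section{Lower bounds for $\U n$}\label{sec:lower}

Let $C_0\ge1$ be a large constant, to be fixed in Lemma~\ref{lem:sphere}, and put $x=2C_0X$.

\begin{theorem}\label{thm:lower}
We have $\U n\ge n^{-O(1)}m_{n+3}/\cD_K(x)$.
\end{theorem}

Throughout this section, $V$ is the space of Lemma~\ref{lem:enlarge}, $D=D(V)$ and $q=\Nm\fq(V)$. Then $D\ge x^4$, and $\log D\ll\log n\log\log n$ by Theorem~\ref{thm:D}. So an ideal of norm $D^{O(1)}$ has $n^{O(1)}$ divisors. Let $\cF$ be the set of classes of sparse maximal lattices on $V$. Lemmas~\ref{lem:massmax} and~\ref{lem:dense} give
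\begin{equation}\label{eq:F}
\#\cF\ge n^{-O(1)}m_nD^{(n-1)/2}/q.
\end{equation}
Put $Z=\eta n^d/2$. If $L\in\cF$ and $G\subset L$ has corank $c$, where $1\le c\le\sqrt n$, then sparseness gives
\begin{equation}\label{eq:corank}
D(G)\ge Z^cD.
\end{equation}

\subsection{Clusters}

Let $M$ be $n$-universal. Choose in $M$ one copy of each class in $\cF$, and call these copies \emph{members}. They are primitive in $M$, being maximal.

\begin{lemma}\label{lem:meet}
Two members $L_1,L_2$ are either orthogonal, or satisfy $\rank(L_1\cap L_2)\ge n-\sqrt n$.
\end{lemma}

\begin{proof}
Let $\pr$ be the orthogonal projection from $L_1$ to $KL_2$, and suppose that it has rank $k\ge1$. Put $h=\rank(L_1\cap L_2)$. At each real place, the eigenvalues $\lambda$ of $Q\circ\pr$ with respect to $Q$ lie in $[0,1]$, and exactly $k-h$ of them lie in $(0,1)$. The products below run over all real places.

We have $\pr L_1\subseteq L_2^\#$. By sparseness and \eqref{eq:dual}, every rank $k$ sublattice of $L_1^\#$ or $L_2^\#$ has determinant at least $((2Z)^{n-k}/D)^{k/n}$. Therefore
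\[
1\ge\prod_{\lambda\ne0}\lambda=\frac{D(\pr L_1)}{D(L_1/\ker\pr)}\ge\Big(\frac{(2Z)^{n-k}}{D}\Big)^{2k/n}\ge D^{-2}.
\]
In particular $n-k\le\log D$. Since $L_1+L_2$ and $L_1\cap L_2$ are integral, we also have
\[
\prod_{\lambda\ne1}(1-\lambda)=\frac{D((L_1+L_2)/L_2)}{D(L_1/(L_1\cap L_2))}\ge D^{-2}.
\]
As $\lambda(1-\lambda)\le1/4$, we get $4^{d(k-h)}\le D^4$. Hence $n-h\ll\log D$.
\end{proof}

So non-orthogonality is an equivalence relation on the members. We call its classes \emph{clusters}. Different clusters are orthogonal, so $\rank M$ is at least the number of clusters.

Fix a cluster, let $\Lambda$ be the intersection of its $K$-span with $M$, and write $\rank\Lambda=n+j$. If $\Lambda'\subseteq\Lambda$ is primitive and contains a member, then
\begin{equation}\label{eq:drop}
D(\Lambda')\ge Z^{\rank\Lambda-\rank\Lambda'}D(\Lambda).
\end{equation}
Indeed, adjoining a member of the cluster that is not in $\Lambda'$ raises the rank by some $c$ with $1\le c\le\sqrt n$. By \eqref{eq:submod} and \eqref{eq:corank}, it divides the determinant by at least $Z^c$. We then take the primitive closure and repeat. In particular $Z^j\le D$, so $j\ll\log\log n$.

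A \emph{chain} for a member $L$ of the cluster is a sequence $L=\Lambda_0\subset\dots\subset\Lambda_j=\Lambda$, in which $\Lambda_{i-1}$ has least determinant among the primitive corank one sublattices of $\Lambda_i$ containing $L$. Put $\delta_i=D(\Lambda_i)$ and $y_i=\delta_{i-1}/\delta_i$. By \eqref{eq:dual}, $y_i$ is the least determinant of a rank one sublattice of $\Lambda_i^\#\cap L^\perp$. Applying \eqref{eq:mink} to the binary lattice $\Lambda_i^\#\cap\Lambda_{i-2}^\perp$ gives $y_i\ll\sqrt{y_iy_{i-1}}$. Also $y_j\ge Z$ by \eqref{eq:drop}, and $y_1\cdots y_j=D/\delta_j$. Hence
\begin{equation}\label{eq:y}
y_{i-1}\gg y_i,\qquad 1\le e^{-O(j)}X\le y_i\le D .
\end{equation}
By the choice of $V$, we have $\delta_0,\delta_1\ge x^4$ and $\delta_2>x$, whenever these are defined.

\subsection{Vectors of given length}

The next proof uses Gaussian sums in the manner of Banaszczyk \cite{Banaszczyk}. Fix a set of integral representatives $\fb$ for the ideal classes of $K$.

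\begin{lemma}\label{lem:sphere}
Let $\Lambda_i$ belong to a chain, let $t\in K$ be totally positive, and suppose that $y:=\Nm(t\fb^{-2})\le D$. In each coset of $\fb\Lambda_i$ in $\fb\Lambda_i^\#$, the number of vectors $w$ with $Q(w)=t$ is at most
\[
n^{O(1)}\,y^{-1}\delta_i^{-1/2}\max(y/X,C_0)^{(n+i)/2}.
\]
\end{lemma}

\begin{proof}
Put $\rho(w)=\exp(-\frac n2\Tr(Q(w)/t))$, and extend $\rho$ to sets by summation. Let $\fd$ be the different of $K$. For a fractional lattice $J$ of rank $r$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\rho(\fb J)=\Big(\frac{y}{e^dX}\Big)^{r/2}D(J)^{-1/2}\sum_{u\in(\fb\fd)^{-1}J^\#}\exp\Big(-\frac{2\pi^2}n\Tr(tQ(u))\Big).
\end{equation}
It also gives $\rho(w+\fb J)\le\rho(\fb J)$, and hence $\rho(\fb J)\le\rho(\fb G)\rho(\fb(J/G))$ for primitive $G\subseteq J$. Pairing $w+v$ with $w-v$ shows that $\rho(w+\fb J)\ge\rho(w)\rho(\fb J)$.

Suppose first that $y\ge C_0X$. If all rank one sublattices of $J^\#$ have determinant at least $\lambda$, then each $u\ne0$ in \eqref{eq:poisson} has $\Nm(tQ(u))\ge y\lambda\Delta_K^{-2}$. Thus $\frac{2\pi^2}n\Tr(tQ(u))\gg(C_0\lambda)^{1/d}$. We may take $\lambda=Z$ for $J=\Lambda_0$ by \eqref{eq:corank}, and $\lambda=1$ for $J=\Lambda_l/\Lambda_{l-1}$ by \eqref{eq:y}. Choose $C_0$ so that the lower bound is at least $2dr$ in both cases. By packing balls, the sum in \eqref{eq:poisson} is then at most $1+\sum_{k\ge1}((2k+3)e^{-2k^2})^{dr}\le2$. Therefore
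\begin{equation}\label{eq:rho}
\rho(\fb\Lambda_i)\le2^{i+1}e^{-dn/2}\delta_i^{-1/2}\max(y/X,C_0)^{(n+i)/2}.
\end{equation}
This remains true for $y<C_0X$, since multiplying $t$ by a real number greater than $1$ increases $\rho$.

Two applications of \eqref{eq:mink} give orthogonal nonzero $u_1,u_2\in\Lambda_0$ such that $\alpha_l=Q(u_l)$ has trace $O(n)$. Let $G=\co u_1+\co u_2$. The term $u=0$ in \eqref{eq:poisson} shows that $\rho(\fb G)\ge n^{-O(1)}y$. So a coset of $\fb G$ containing a solution of $Q(w)=t$ has weight at least $e^{-dn/2}n^{-O(1)}y$. By \eqref{eq:rho}, it remains to show that such a coset contains only $n^{O(1)}$ solutions.

Within the coset, $w$ is determined by the integers $\xi_l=B(w,u_l)\in\fb$. The equation $Q(w)=t$ reads $\xi_1^2/\alpha_1+\xi_2^2/\alpha_2=t'$, for a fixed $t'$ with $0\preceq t'\preceq t$. So the integer $\alpha_2\xi_1+\xi_2\sqrt{-\alpha_1\alpha_2}$ of the CM field $K(\sqrt{-\alpha_1\alpha_2})$ has relative norm $\alpha_1\alpha_2^2t'$, whose absolute norm is at most $D^{O(1)}$. There are $n^{O(1)}$ possibilities for the ideal that it generates. Units of relative norm $1$ are roots of unity, so each ideal accounts for $O(1)$ solutions.
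\end{proof}

\subsection{The size of a cluster}

\begin{prop}\label{prop:cluster}
A cluster has at most $n^{O(1)}X^{-3n/2}D^{(n+1)/2}/q$ members.
\end{prop}

\begin{proof}
For a chain, put $\Pi=\prod_{i=1}^j\max(y_i/X,C_0)$. We claim that
\begin{equation}\label{eq:Pi}
\Pi\le D/(2X^3)\qquad\text{unless $j=3$ and $\delta_3=1$.}
\end{equation}
By \eqref{eq:y} we have $\Pi\le e^{O(j^2)}D/(\delta_jX^j)$, and $e^{O(j^2)}=n^{o(1)}$. This settles the case $\delta_jX^j\ge X^4$. Otherwise $j\in\{2,3\}$ and $y_2\cdots y_j=\delta_1/\delta_j\ge X^j$, so $y_1,y_2\gg X^{3/2}$. Then
\[
\Pi=\frac{D}{\delta_2X^2}\quad(j=2),\qquad\Pi=\max\Big(\frac{D}{\delta_3X^3},\frac{C_0D}{\delta_2X^2}\Big)\quad(j=3).
\]
As $\delta_2>2C_0X$, the claim follows. In the excluded case $y_3=\delta_2$, so there all three $y_i$ exceed $C_0X$.

\emph{Case 1: $(j,\delta_j)\ne(3,1)$.} We count chains. There are $D^{O(j)}$ choices for the volumes of the $\Lambda_i$; fix them. Given $\Lambda_i$, the lattice $\Lambda_{i-1}$ is determined by $\Lambda_i^\#\cap\Lambda_{i-1}^\perp$. Write this as $\fb^{-1}w$ with $w\in\fb\Lambda_i^\#$. Its volume $Q(w)\fb^{-2}$ is known, so after multiplying $w$ by a unit there are $O(1)$ choices of $(\fb,Q(w))$. Applying Lemma~\ref{lem:sphere} to all $\delta_i$ cosets, we find at most $D^{O(j)}\max(y_i/X,C_0)^{n/2}$ choices for $\Lambda_{i-1}$. By \eqref{eq:Pi}, the number of members is at most
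\[
D^{O(j^2)}2^{-n/2}X^{-3n/2}D^{n/2}\le X^{-3n/2}D^{n/2}.
\]
This suffices, since $q\le D^{1/2}$.

\emph{Case 2: $\Lambda$ is unimodular of rank $n+3$.} For a member $L$, let $T=\Lambda\cap L^\perp$. The forms on $T^\#/T$ and $L^\#/L$ are isometric up to sign, so $T$ is a maximal ternary lattice of volume $\fv(V)$. Its space is determined by its discriminant and its Hasse symbols at the primes dividing $2\fv(V)$, which leaves $n^{O(1)}$ choices. By Lemma~\ref{lem:massmax}, there are at most $n^{O(1)}D/q$ classes of $T$.

Fix $T$ and a flag $0=T_0\subset T_1\subset T_2\subset T_3=T$ of primitive sublattices, each of least determinant given the preceding one. We count the primitive representations $\sigma:T\to\Lambda$ whose orthogonal complement is a member. Taking complements in $\Lambda$ preserves determinants, so the lattices $\Lambda_i=\Lambda\cap\sigma(T_{3-i})^\perp$ form a chain, with $\delta_i=D(T_{3-i})$.

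Suppose that $\sigma$ is known on $T_{3-i}$, and write $T_{4-i}=T_{3-i}\oplus\fb^{-1}v$. The component of $\sigma(v)\in\fb\Lambda$ in $K\sigma(T_{3-i})$ is known. Its other component $w$ therefore lies in a known coset of $\fb\Lambda_i$ in $\fb\Lambda_i^\#$. The value $Q(w)$ is also known, and $\Nm(Q(w)\fb^{-2})=y_i$. We have $\delta_3=1$, $\delta_2=y_3$, $\delta_1=y_2y_3$ and $D=y_1y_2y_3$. So by Lemma~\ref{lem:sphere} the number of $\sigma$ is at most
\[
n^{O(1)}\prod_{i=1}^3X^{-n/2}y_i^{(n+i)/2-1}\delta_i^{-1/2}=n^{O(1)}X^{-3n/2}D^{(n-1)/2}.
\]
Multiplying by the number of classes of $T$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
By \eqref{eq:F} and Proposition~\ref{prop:cluster}, there are at least $n^{-O(1)}m_nX^{3n/2}/D$ clusters. Now use \eqref{eq:ratio} and $D\le16x^8\cD_K(x)$. \qed

\section{Upper bounds for $\U n$}\label{sec:upper}

In this section $N=n+3$ and $D_0=\cD_K(X/100)$, so that $\log D_0\ll\log n\log\log n$.

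\begin{theorem}\label{thm:upper}
We have $\U n\le n^{O(1)}m_{n+3}/D_0$.
\end{theorem}

Call a lattice $L$ of rank $n$ \emph{reduced} if it is maximal and $\Tr Q(u)\ge1$ for all nonzero $u\in L^\#$. If $L$ is reduced and $G\subseteq L$ is primitive of corank $k\ge1$, then \eqref{eq:mink}, applied to the dual of $L/G$, gives
\begin{equation}\label{eq:reduced}
D(L/G)\le(\Delta_K(dk)^d)^k.
\end{equation}
In particular $D(L)=e^{O(n\log n)}$. By Lemma~\ref{lem:ext}, there are $e^{O(n^2\log n)}$ reduced classes. The next lemma uses the classical device of splitting off squares (cf.\ \cite{Plesken}).

\begin{lemma}\label{lem:squares}
There is $g=e^{O(\sqrt n)}$ such that every lattice $L$ of rank $n$ is represented by $L_0\perp I_g$ for some reduced $L_0$.
\end{lemma}

\begin{proof}
If $L$ is not maximal, enlarge it. If $0\ne u\in L^\#$ and $\Tr Q(u)<1$, then $Q(v)-B(u,v)^2$ is positive definite. It defines a lattice $L'$ with $L\to L'\perp I_1$ and $D(L')=D(L)\Nm(1-Q(u))$. Both operations lower the determinant, so eventually $L\to L_0\perp I_h$ with $L_0$ reduced. By Kr\'asensk\'y and Yatsyna \cite[Theorems~1.1 and~1.2(2)]{KY}, there is $g=e^{O(\sqrt n)}$ such that $I_g$ represents every sublattice of rank at most $n$ of every $I_h$. Apply this to the image of $L$ in $I_h$.
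\end{proof}

Call a unimodular lattice of rank $N$ \emph{good} if it is sparse and rigid. A good lattice has only the automorphisms $\pm1$, since by \eqref{eq:image} any other would produce a dense sublattice. So there are $O(m_N)$ good classes.

\begin{lemma}\label{lem:unique}
Let $L\subseteq J\subseteq\Lambda$, where $L$ is reduced, $\Lambda$ is good and $D(J)\le\exp(N^{1/3})$. Then every representation $g:J\to\Lambda$ restricts to $\pm1$ on $L$.
\end{lemma}

\begin{proof}
For one choice of sign, $g\pm1$ has rank $k<\sqrt N$ on $L$. If $k\ge1$, then \eqref{eq:image} and \eqref{eq:reduced} give $D((g\pm1)L)\le(O(\sqrt N))^{dk}$. This sublattice of $\Lambda$ would be dense.
\end{proof}

\begin{prop}\label{prop:many}
Let $L$ be reduced with $D(L)\ge D_0$, and suppose that all unimodular lattices of rank $N$ representing $L$ are good. Then these lattices form at least $n^{-O(1)}D_0$ classes.
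\end{prop}

\begin{proof}
The space $KL$ embeds in $KI_N$. By Lemma~\ref{lem:max}, a maximal lattice $\Lambda\supset L$ on $KI_N$ is unimodular. As before, $T=\Lambda\cap L^\perp$ is a maximal ternary lattice of volume $\fv L$.

\emph{Case 1: $D(L)\le\exp(N^{1/3})$.} Use \eqref{eq:groupoid} with $G=L$, $s=3$ and $\fb=\co$. By Lemma~\ref{lem:unique} with $J=L$, every term on the left is at most $1$. On the right, keep only the genus of $S=T^\#$. The gluing map $T^\#\to L^\#/L$ of $\Lambda$ is onto, and it may be composed with any isometry of $L^\#/L$. An anisotropic plane over $\co/\fp$, for $\fp\nmid2$, has $2(\Nm\fp+1)$ isometries. So $f(T^\#)\ge\Nm\fq(KT)$. By Lemma~\ref{lem:massmax}, the number of classes is at least $e^{-O(\omega(2\fv L))}D(L)$. The first factor is $n^{-O(1)}$ if $D(L)\le nD_0^2$, and otherwise the product exceeds $D(L)^{1/2}\ge D_0$.

\emph{Case 2: $D(L)>\exp(N^{1/3})$.} As $\log D(L)\ll n\log n$, there is a prime $\fp\nmid2\fv L$ whose norm $p$ lies between $\exp(N^{1/4})$ and $2\exp(N^{1/4})$. Then $\Lambda_\fp=L_\fp\perp T_\fp$. The $p+1$ isotropic lines of $T/\fp T$ give distinct Kneser neighbours $T_0,\dots,T_p$ of $T$ (see \cite{Kneser}). They are unimodular at $\fp$ and satisfy $\fp T\subset T_i\subset\fp^{-1}T$. Replacing $T_\fp$ by $(T_i)_\fp$ in $\Lambda_\fp$ gives distinct unimodular lattices $\Lambda_i\supset L$. We show that each class contains $O(1)$ of them. This suffices, because $p\ge D_0$.

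Let $g:\Lambda_i\to\Lambda_j$ be an isometry, and put $J=\Lambda_i\cap\Lambda_j$, so that $D(J)\le p^6$. By Lemma~\ref{lem:unique}, after changing the sign of $g$ we may assume that it fixes $L$ pointwise. Then $(g-1)J\subseteq T_j$. By \eqref{eq:image}, $\fp(g-1)J$ is a sublattice of $T$ of determinant at most $4^{3d}p^{12}\le p^{13}$. Let $Y$ be the span of all sublattices of $T$ of determinant at most $p^{13}$. If $Y=KT$, then at most three of them span it, and \eqref{eq:submod} gives $D(T)\le p^{39}$, which is false. So $\dim Y\le2$.

Now $g$ is trivial on $Y^\perp$, and $\fp^2g(T\cap Y)\subseteq T\cap Y$. It is enough to show that only $O(1)$ isometries of $Y$ satisfy this inclusion. We may assume $\dim Y=2$. Multiplying the reflections among them by a fixed one, we need only count the rotations $\gamma$ with $\fp^4\gamma(T\cap Y)\subseteq T\cap Y$. Such a $\gamma$ is an element of relative norm $1$ in the CM field $K(\sqrt{-\disc Y})$, and $\fp^4\gamma$ is integral. This leaves at most nine possibilities for the ideal generated by $\gamma$, and the ideal determines $\gamma$ up to a root of unity.
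\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Choose good classes independently and uniformly at random. For each $L$ as in Proposition~\ref{prop:many}, a single choice represents $L$ with probability at least $n^{-O(1)}D_0/m_N$. There are $e^{O(n^2\log n)}$ such $L$. By the union bound, some set $\mathcal H$ of at most $n^{O(1)}m_N/D_0$ good classes represents them all.

Let $M$ be the orthogonal sum of the lattice $I_g$ of Lemma~\ref{lem:squares} and of one lattice from each of the following classes:
\begin{enumerate}
\item[(a)] those of rank $n+2$ and determinant at most $X/100$;
\item[(b)] the unimodular classes of rank $N$ that are not good;
\item[(c)] those in $\mathcal H$.
\end{enumerate}
By \eqref{eq:Dmin}, a reduced lattice with $D(L)<D_0$ is represented by a class in (a). Every other reduced lattice is represented by a class in (b) or (c). So $M$ is $n$-universal.

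By Proposition~\ref{prop:rigid}, Lemma~\ref{lem:ext} and \eqref{eq:ratio}, the number of classes in (a) is at most $n^{O(1)}e^nm_{n+2}(X/100)^{n/2}\le e^{-n}m_N$. By Proposition~\ref{prop:rigid} and Lemma~\ref{lem:dense}, the number in (b) is at most $(e^{-N}+Ne^N10^{1-N})m_N\le e^{-n}m_N$. Since $D_0\le e^n$, we get $\rank M\le n^{O(1)}m_N/D_0$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
The function $\cD_K$ is nondecreasing, so Theorems~\ref{thm:lower} and~\ref{thm:upper} give \eqref{eq:sharp} with some $c_1\le1\le c_2$. Put $F(n)=\log\cD_K(c_2n^d)-\log\cD_K(c_1n^d)\ge0$. The second assertion holds for all $n$ with $F(n)\le\log n$. Summing over dyadic intervals and telescoping, Theorem~\ref{thm:D} gives $\sum_{n\le y}F(n)/n\ll\log y\log\log y$. Treating $n\le\exp(\sqrt{\log y})$ trivially, we see that the sum of $1/n$ over the $n\le y$ with $F(n)>\log n$ is $O(\sqrt{\log y}\log\log y)=o(\log y)$. \qed

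\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:stirling} and \eqref{eq:ratio}, the four explicit terms add up to $\log m_{n+3}+O(\log n)$. So \eqref{eq:sharp} says that
\[
\log\cD_K(c_1n^d)-O(\log n)\le E_K(n)\le\log\cD_K(c_2n^d)+O(\log n),
\]
and Theorem~\ref{thm:D} completes the proof. \qed

\medskip
\noindent\textbf{Remark.} Let $K=\Q$, and let $n_p$ be the least quadratic nonresidue modulo an odd prime $p$. Let $V$ be the ternary space of discriminant $p-1$ with Hasse symbol $-1$ exactly at $2$ and $p$. If $P$ is binary and $D(V\perp P)<p$, then Lemma~\ref{lem:obstruction} shows that the squarefree integer representing $\disc(V\perp P)$ is a nonresidue modulo $p$. Hence $\cD_\Q(n_p-1)\le p^3$. So $E_\Q(n)/\log n\to\infty$ implies $n_p=p^{o(1)}$.

\section{Further problems}\label{sec:further}

Our results do not give an asymptotic formula for $\U n$ itself. The following questions separate them from one.

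\begin{itemize}
\item Is the upper bound in Theorem~\ref{thm:D} sharp, so that $E_K(n)\sim\frac{2d}{\log2}\log n\log\log n$? Even $\vartheta_K=1/2$ leaves a factor of two. The same factor separates the conjectured bound $2^{k+o(k)}$ from the bound $4^{k+o(k)}$ for the least pseudosquare with respect to the first $k$ primes \cite{PS}; see also \cite{HVZ,SV}.
\item Is $\cD_K(2x)\le x^{O(1)}\cD_K(x)$? This would remove the exceptional set from Theorem~\ref{thm:sharp}.
\item Which power of $n$ is hidden in the error term of Theorem~\ref{thm:sharp}?
\end{itemize}

\begin{thebibliography}{PVYY25}

\bibitem[Alp26]{Alpoge} L. Alp\"oge, note announcing proofs of the Riemann hypothesis and of its analogue for Dirichlet $L$-functions, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem[Ban90]{Bannai} E. Bannai, \emph{Positive definite unimodular lattices with trivial automorphism groups}, Mem. Amer. Math. Soc. 85 (1990), no.~429.

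\bibitem[Ban93]{Banaszczyk} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993), 625--635.

\bibitem[ERH26]{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint, arXiv:2612.21460.

\bibitem[Gra84]{Grayson} D. R. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. 59 (1984), 600--634.

\bibitem[GY00]{GY} W. T. Gan and J.-K. Yu, \emph{Group schemes and local densities}, Duke Math. J. 105 (2000), 497--524.

\bibitem[HVZ16]{HVZ} B. Hanson, R. C. Vaughan and R. Zhang, \emph{The least number with prescribed Legendre symbols}, arXiv:1605.05584.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Kne57]{Kneser} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957), 241--250.

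\bibitem[Ko37]{Ko} C. Ko, \emph{On the representation of a quadratic form as a sum of squares of linear forms}, Quart. J. Math. 8 (1937), 81--98.

\bibitem[KY23]{KY} J. Kr\'asensk\'y and P. Yatsyna, \emph{On quadratic Waring's problem in totally real number fields}, Proc. Amer. Math. Soc. 151 (2023); arXiv:2112.15243.

\bibitem[Liu26]{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and quasi-Riemann hypothesis}, preprint, arXiv:2610.26835.

\bibitem[MH73]{MH} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[Mor30]{Mordell} L. J. Mordell, \emph{A new Waring's problem with squares of linear forms}, Quart. J. Math. 1 (1930), 276--288.

\bibitem[Nik80]{Nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[Oh00]{Oh} B.-K. Oh, \emph{Universal $\Z$-lattices of minimal rank}, Proc. Amer. Math. Soc. 128 (2000), 683--689.

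\bibitem[O'M63]{OMeara} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[Ope26]{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem[Ple94]{Plesken} W. Plesken, \emph{Additively indecomposable positive integral quadratic forms}, J. Number Theory 47 (1994), 273--283.

\bibitem[PS07]{PS} C. Pomerance and I. E. Shparlinski, \emph{On pseudosquares and pseudopowers}, arXiv:0712.1081.

\bibitem[PVYY25]{PVYY} D. Park, R. Visser, P. Yatsyna and J. Yoon, \emph{Asymptotics of $n$-universal lattices over number fields}, arXiv:2510.26652.

\bibitem[Sie37]{Siegel} C. L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen III}, Ann. of Math. 38 (1937), 212--291.

\bibitem[SV26]{SV} K. Soundararajan and J. C. C. Vargas, \emph{The least quadratic residue and integers represented by quadratic forms}, arXiv:2607.29566.

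\bibitem[WY26]{WY} H. Wang and S. Yi, \emph{Asymptotic class numbers of even unimodular lattices}, arXiv:2612.21858.

\end{thebibliography}

\end{document}
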